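\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A stable Banach space that contains every proper metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85, 46B20}

\begin{abstract}
We construct a separable stable Banach space into which every proper metric space embeds with distortion arbitrarily close to $1$. This space contains no coarse or uniform copy of $c_0$ and no bi-Lipschitz copy of $\ell_2$. In particular, a Banach space can be bi-Lipschitz universal for compact metric spaces without being universal for separable metric spaces. The corresponding isometric statement is known to be false.
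\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space and $Z$ a real Banach space. A map $f\colon M\to Z$ is a bi-Lipschitz embedding with distortion at most $D$ if, for some $\lambda>0$ and all $x,y\in M$,
$$\lambda\, d(x,y)\le\|f(x)-f(y)\|\le D\lambda\, d(x,y).$$
If these inequalities are only required when $d(x,y)$ exceeds some threshold, $f$ is a coarse Lipschitz embedding. For the weaker notions of coarse and uniform embedding we refer to \cite{BL15,BLbook}. We call $Z$ \emph{universal} for a class of metric spaces if every member of the class admits a bi-Lipschitz embedding into $Z$. By Aharoni's theorem \cite{Ah}, $Z$ is universal for separable metric spaces exactly when it contains a bi-Lipschitz copy of $c_0$. Universality for locally finite metric spaces is a much weaker property, enjoyed by every space without cotype \cite{BL08} and hence by some reflexive spaces. This article is about the intermediate classes of compact spaces and of proper spaces, that is, spaces whose closed balls are compact.

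Two results suggest that compact spaces should behave like general separable ones. Dutrieux and Lancien \cite{DL} found a compact metric space $K$ such that any Banach space containing $K$ isometrically contains every separable Banach space linearly and isometrically. Baudier and Lancien \cite{BL15}, extending an argument of Kalton, attached to each separable Banach space $X$ a compact set $K_X\subset X$ with the following property: if $K_X$ bi-Lipschitzly embeds into $Z$, then $X$ linearly embeds into $Z^{**}$, and into $Z$ itself when $Z$ has the Radon--Nikod\'ym property. On the other hand, they showed that every proper metric space embeds into every space without cotype once an arbitrarily slow loss is allowed at small scales. Their paper ends by asking, in effect, how large a space must be when no loss is allowed: they note that its bidual contains $c_0$, and that this condition is not sufficient. The basic question is the following.

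\smallskip
\emph{If a Banach space is universal for compact metric spaces, must it be universal for separable metric spaces?}
\smallskip

To our knowledge this question has remained open. We answer it negatively, in a strong form. There is a separable Banach space $Y$ that contains every proper metric space with distortion arbitrarily close to $1$, and that is \emph{stable} in the sense of Krivine and Maurey \cite{KM}. Previously such embeddings were known into $c_0$ \cite{KL}. Stability is a nonlinear obstruction to universality: $c_0$ embeds neither coarsely nor uniformly into a stable space \cite{Ra,Ka07}. It would not be enough to exclude linear copies of $c_0$, as Sari's recent coarse Lipschitz embedding of $c_0$ into a separable dual illustrates \cite{Sa}. Nor can one use Lipschitz-free spaces, since the free space over a compact convex set with dense span in $c_0$ contains $c_0$ \cite{GO}.

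The space $Y$ is built from finite-dimensional spaces by successive extensions. At each step we allow the existing functionals to be modified on a few small balls. As a result, the difference between the images of two nearby points becomes almost $\ell_1$-orthogonal to the previous space, while an average of many such differences falls back into that space. This is the mechanism behind Roberts' needle points \cite{Ro} and the Bourgain--Rosenthal subspaces of $L_1$ \cite{BR}, and we take from there the idea of averaging over many degrees of smallness. Those constructions rely on independent random variables. Ours relies on a splicing lemma for Lipschitz functions, which lets us treat arbitrary compact sets. The logarithmic cut-offs in that lemma are in the spirit of \cite{Ka04}, and the use of amalgamated sums follows Bourgain and Pisier \cite{BP}.

In Section \ref{sec:emb} we state the main theorem, construct $Y$ and embed proper metric spaces into it. In Section \ref{sec:stab} we prove that $Y$ is stable and study its asymptotic geometry. Section \ref{sec:opt} explains in what sense the result is optimal, and the last section contains some remarks and questions.

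\section{Almost isometric embeddability of proper metric spaces}\label{sec:emb}

\begin{defn}
A metric space \emph{almost isometrically embeds} into $Z$ if, for every $\eps>0$, it admits an embedding into $Z$ with distortion at most $1+\eps$.
\end{defn}

A Banach space is \emph{stable} if
$$\lim_{m,\cV}\lim_{n,\cU}\|u_n-v_m\|=\lim_{n,\cU}\lim_{m,\cV}\|u_n-v_m\|$$
for all bounded sequences $(u_n)$, $(v_m)$ and all non-principal ultrafilters $\cU,\cV$ on $\bn$. An infinite-dimensional space $Z$ is \emph{asymptotically uniformly smooth} if $\overline\rho_Z(t)/t\to0$ as $t\to0$, where
$$\overline\rho_Z(t)=\sup_{\|v\|=1}\ \inf_{\dim Z/Z_0<\infty}\ \sup_{z\in Z_0,\ \|z\|\le t}\|v+z\|-1$$
and $Z_0$ runs over closed subspaces. Examples are $c_0$ and all infinite-dimensional uniformly smooth spaces. Our main result is the following.

\begin{thm}\label{main}
There is a separable Banach space $Y$ with the following properties.
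\begin{enumerate}[(i)]
\item Every proper metric space almost isometrically embeds into $Y$.
\item $Y$ is stable.
\item $Y$ has the Schur property.
\item No infinite-dimensional asymptotically uniformly smooth space admits a coarse Lipschitz embedding into $Y$.
\end{enumerate}
\end{thm}

Kalton \cite{Ka07} proved that every stable metric space embeds into a reflexive space by a map that is both a coarse and a uniform embedding. He also proved that $c_0$ does not coarsely embed, and its unit ball does not uniformly embed, into any reflexive space. Thus (i) and (ii) give the answer to our question.

\begin{cor}
There is a separable Banach space that is universal for proper metric spaces and embeds coarsely and uniformly into a reflexive space. It contains no coarse copy of $c_0$ and no uniform copy of the unit ball of $c_0$.
\end{cor}

Bi-Lipschitz embeddability of a locally finite metric space into a Banach space is determined by its finite subsets \cite{Os}. By (i) and (iv), there is no analogous reduction from separable spaces to compact subsets, even for Hilbert space.

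\begin{cor}
Let $Z$ be $c_0$ or an infinite-dimensional superreflexive space. Every compact subset of $Z$ almost isometrically embeds into $Y$, but $Z$ does not bi-Lipschitzly embed into $Y$.
\end{cor}

We now turn to the construction. Throughout, $X=C[0,1]$, and $(P_d)_{d\ge1}$ are the norm one projections associated with a monotone Schauder basis of $X$. Every separable metric space is isometric to a subset of $X$. We write $B(x,r)$ for an open ball of $X$.

\begin{defn}
Let $E$ be a subspace of a Banach space $F$ and let $\eta\in(0,1)$. A vector $s\in F$ is \emph{$\eta$-orthogonal} to $E$ if
$$\|e+s\|\ge\|e\|+(1-\eta)\|s\|\quad\text{for all }e\in E.$$
We call $F$ an \emph{$\eta$-extension} of $E$ if every $u\in F$ can be written $u=e+s$ with $e\in E$ and $s$ $\eta$-orthogonal to $E$.
\end{defn}

This is an approximate form of Lima's semi-$L$-summands \cite{Li}. The decomposition need not be linear in $u$. Any subspace lying between $E$ and an $\eta$-extension of $E$ is again an $\eta$-extension. If $E$ is finite-dimensional, it suffices to decompose the vectors of a dense subset of $F$, because $\|e\|\le\|u\|$ and we may pass to convergent subsequences.

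The first lemma allows us to replace one Lipschitz map by another near a small set, at almost no cost in the Lipschitz constant.

\begin{lem}\label{splice}
For every $\eps\in(0,1)$ there is $R>1$ with the following property. Suppose that $A\subset X$ is covered by $b\ge1$ open balls of radius $t$. Then there are a set $A'\supset A$, covered by $b$ open balls of radius $R^bt$, and a linear operator $\Gamma$, acting on maps from $X$ into any Banach space and commuting with composition by linear functionals, such that:
\begin{enumerate}[(a)]
\item $\Gamma\phi$ vanishes off $A'$;
\item $\Gamma\phi=\phi$ whenever $\phi$ vanishes off $A$;
\item $\Lip(\phi-\Gamma\phi+\Gamma\psi)\le(1+\eps)\max\{\Lip\phi,\Lip\psi\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=e^{2/\eps}$, $D=4T+3$ and $R=D+1$. Start from the given cover. Whenever two centers are at distance less than $D$ times the current radius, discard one of them and multiply the radius by $R$. After at most $b-1$ steps we have a cover of $A$ by balls $B(p,\rho)$, where $\rho\le R^{b-1}t$ and the centers are $D\rho$-separated.

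For each center $p$ choose a point $q$ with $\|q-p\|=\rho$, and let $Q$ be the set of these points. Then $Q\cap A=\emptyset$, the balls $B(q,2\rho)$ cover $A$, and the closed balls of radius $2T\rho$ centered at the points of $Q$ are disjoint. Let $\theta\colon[0,\infty)\to[0,1]$ be equal to $1$ on $[0,2\rho]$, to $0$ on $[2T\rho,\infty)$, and be affine in the logarithm of the variable in between. Put
$$A'=\bigcup_{q\in Q}B(q,2T\rho),\qquad \Gamma\phi(x)=\sum_{q\in Q}\theta(\|x-q\|)\big(\phi(x)-\phi(q)\big).$$
Since $2T\rho\le R^bt$, the set $A'$ is as required, and (a) and (b) are clear.

For (c), assume that $\phi$ and $\psi$ are $1$-Lipschitz, and put $\chi=\psi-\phi$ and $\Theta=\phi+\Gamma\chi$. Off $A'$ we have $\Theta=\phi$. By subdividing segments, it is therefore enough to consider two points $x,y$ in one of the closed balls, with center $q$ say. Write $t_x=\|x-q\|$ and $t_y=\|y-q\|$, and assume $t_y\le t_x$. Then
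\begin{align*}
\Theta(x)-\Theta(y)={}&(1-\theta(t_x))(\phi(x)-\phi(y))+\theta(t_x)(\psi(x)-\psi(y))\\
&+(\theta(t_x)-\theta(t_y))(\chi(y)-\chi(q)).
\end{align*}
The first line has norm at most $\|x-y\|$. The last term vanishes if $t_y=0$, and otherwise has norm at most
$$\frac{2t_y\log(t_x/t_y)}{\log T}\le\eps(t_x-t_y)\le\eps\|x-y\|.\qedhere$$
\end{proof}

The next proposition is the main step. It is essential that the scale $r$ does not depend on $E$ or $f$.

\begin{prop}\label{ext}
Let $\eta\in(0,1)$, $\delta>0$ and $0<L<L'\le1$. Every sufficiently small $r>0$ has the following property. For every finite-dimensional space $E$ and every $L$-Lipschitz map $f\colon X\to E$ with $f(0)=0$, there are an $\eta$-extension $F$ of $E$ and an $L'$-Lipschitz map $g\colon X\to F$ with $g(0)=0$ such that:
\begin{enumerate}[(a)]
\item $\|g(x)-f(x)\|\le\delta$ whenever $\|x\|\le1$;
\item $\|g(x)-g(y)\|\ge\|f(x)-f(y)\|$ for all $x,y\in X$;
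\item $\|g(x)-g(y)\|\ge L\|x-y\|$ whenever $\|x-y\|\le r$.
\end{enumerate}
\end{prop}

\begin{proof}
Dividing $f$ by $L'$, we may assume that $L'=1$. For $\eps\in(0,1)$ set
$$a=\frac{1-\eps}{1+\eps},\qquad a'=\frac{3(1+\eps)}{(1-\eps)^2}-2(1-\eps).$$
Both numbers tend to $1$ as $\eps\to0$. Fix $\eps$ so that $a\ge L$ and $a/a'\ge1-\eta$. In particular $(1+\eps)L\le1$. Let $R$ be given by Lemma \ref{splice}, and define
$$b_n=2^n,\qquad t_0=r,\qquad t_{n+1}=R^{b_n}t_n,\qquad \alpha_n=\eps(1-\eps)^{n-1}.$$
Note that $\sum_{n\ge1}\alpha_n=1$. By dominated convergence, every sufficiently small $r$ satisfies
\begin{equation}\label{small}
\sum_{n\ge1}\alpha_n\min\{2,8b_nt_n\}\le\delta.
\end{equation}
Let $\cA_n$ be the family of subsets of $X$ that can be covered by $b_n$ open balls of radius $t_n$. The union of two members of $\cA_n$ belongs to $\cA_{n+1}$. If $A\in\cA_n$, the set $A'$ of Lemma \ref{splice} also belongs to $\cA_{n+1}$.

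\medskip
\textbf{Part I: Definition of $F$ and $g$.}
\medskip

Let $\cM$ be the space of finitely supported real measures on $X$ with total mass $0$. We write $\mu(\phi)$ for the integral of a scalar or vector valued map $\phi$. For $e^*\in B_{E^*}$, let $\cG_n(e^*)$ be the set of $1$-Lipschitz functions $\phi\colon X\to\br$ such that $\{\phi\ne e^*f\}\in\cA_n$. This set contains $e^*f$. Put
$$h_n(e^*,\mu)=\sup_{\phi\in\cG_n(e^*)}\mu(\phi),\qquad m_n(\mu)=h_n(0,\mu).$$
For fixed $\mu$, these quantities are bounded uniformly in $n$ and $e^*$, and $m_n(\mu)$ is non-negative and non-decreasing in $n$. On $E\oplus\cM$ define
$$N(e,\mu)=\sup_{e^*\in B_{E^*}}\Big(e^*(e)+\sum_{n\ge1}\alpha_nh_n(e^*,\mu)\Big).$$
Each $h_n(e^*,\cdot)$ is sublinear and $h_n(-e^*,-\mu)=h_n(e^*,\mu)$, so $N$ is a seminorm. Moreover $N(e,0)=\|e\|$. Let $F$ be the completion of the quotient of $E\oplus\cM$ by the kernel of $N$. It contains $E$ isometrically. Finally, let $g(x)$ be the class of $(0,\delta_x-\delta_0)$, where $\delta_x$ is the Dirac mass at $x$. Clearly $g(0)=0$ and $g$ is $1$-Lipschitz.

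\medskip
\textbf{Part II: $F$ is an $\eta$-extension of $E$.}
\medskip

Fix $\mu\in\cM$ and write $m_n=m_n(\mu)$.

\begin{claim}\label{claim}
There is a bounded sequence $(e_n)_{n\ge1}$ in $E$ such that, for all $n\ge1$ and all $e^*\in B_{E^*}$,
$$a\,m_{n-1}\le h_n(e^*,\mu)-e^*(e_n)\le3(1+\eps)m_{n+1}-2(1-\eps)m_{n-1}.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Choose a $1$-Lipschitz function $\psi$, vanishing off a set $A\in\cA_{n-1}$, with $\mu(\psi)\ge(1-\eps)m_{n-1}$. Let $\Gamma$ and $A'\in\cA_n$ be given by Lemma \ref{splice}, so that $\Gamma\psi=\psi$. Put
$$e_n=\mu(f-\Gamma f).$$
The map $f-\Gamma f$ is $1$-Lipschitz, so $\|e_n\|$ is bounded independently of $n$.

The function $e^*f-\Gamma e^*f+(1+\eps)^{-1}\psi$ is $1$-Lipschitz by Lemma \ref{splice}(c), and it agrees with $e^*f$ off $A'$. It therefore belongs to $\cG_n(e^*)$. Integrating it against $\mu$ gives the lower bound.

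For the upper bound, let $\phi\in\cG_n(e^*)$ and $\chi=\frac12(\phi-e^*f)$. Then $\chi$ is $1$-Lipschitz and vanishes off a set $B\in\cA_n$, and
$$\mu(\phi)-e^*(e_n)=\mu(\Gamma\phi)+2\mu(\chi-\Gamma\chi).$$
The function $\Gamma\phi$ is $(1+\eps)$-Lipschitz and vanishes off $A'$, so $\mu(\Gamma\phi)\le(1+\eps)m_{n+1}$. The function $\chi-\Gamma\chi+\psi$ is $(1+\eps)$-Lipschitz and vanishes off $B\cup A'\in\cA_{n+1}$. Hence
$$\mu(\chi-\Gamma\chi)\le(1+\eps)m_{n+1}-\mu(\psi)\le(1+\eps)m_{n+1}-(1-\eps)m_{n-1}.$$
Combining the last two estimates proves the claim.
\end{proof}

Set $\bar e=\sum_{n\ge1}\alpha_ne_n$ and $S=\sum_{n\ge1}\alpha_nm_{n-1}$. Since the weights are geometric,
$$\sum_{n\ge1}\alpha_nm_{n+1}\le(1-\eps)^{-2}S.$$
Multiply the inequalities of Claim \ref{claim} by $\alpha_n$, sum over $n$, add $e^*(e+\bar e)$ and take the supremum over $e^*$. We obtain
\begin{equation}\label{twosided}
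\|e+\bar e\|+aS\le N(e,\mu)\le\|e+\bar e\|+a'S\qquad(e\in E).
\end{equation}
Let $s$ be the class of $(-\bar e,\mu)$. By \eqref{twosided}, $\|s\|\le a'S$ and $\|e+s\|\ge\|e\|+aS$ for every $e\in E$. Thus $s$ is $\eta$-orthogonal to $E$. The class of $(e,\mu)$ equals $(e+\bar e)+s$, and such classes are dense in $F$. So $F$ is an $\eta$-extension of $E$.

\medskip
\textbf{Part III: The estimates on $g$.}
\medskip

Let $\phi\in\cG_n(e^*)$. The function $\phi-e^*f$ is $2$-Lipschitz. It vanishes somewhere on every closed segment of length $2b_nt_n$, since such a segment cannot be covered by $b_n$ open balls of radius $t_n$. It is therefore bounded by $4b_nt_n$. For $\|x\|\le1$ this gives
$$h_n(e^*,\delta_x-\delta_0)-e^*f(x)\le\min\{2,8b_nt_n\},$$
and (a) follows from \eqref{small}. Assertion (b) holds because $e^*f\in\cG_n(e^*)$ for every $n$. Finally, suppose that $\|x-y\|\le r$. Testing against $z\mapsto\max\{r-\|z-x\|,0\}$ shows that $m_n(\delta_x-\delta_y)\ge\|x-y\|$ for all $n\ge0$. By \eqref{twosided}, $\|g(x)-g(y)\|\ge a\|x-y\|\ge L\|x-y\|$, which is (c).
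\end{proof}

To iterate Proposition \ref{ext} we must return to finite dimensions. A standard approximation does this.

\begin{lem}\label{rank}
Let $F$ be a Banach space, $g\colon X\to F$ an $L$-Lipschitz map with $g(0)=0$ and $L>0$, $d\in\bn$ and $\delta>0$. There is an $(L+\delta)$-Lipschitz map $f\colon X\to F$, whose range spans a finite-dimensional subspace, such that $f(0)=0$ and $\|f(x)-g(P_dx)\|\le\delta$ for $\|x\|\le1$.
\end{lem}

\begin{proof}
Let $Z=P_dX$. Convolve $g|_Z$ with a smooth bump and subtract the value at $0$. This gives an $L$-Lipschitz $C^1$ map $g_1$ on $Z$, with $g_1(0)=0$, at uniform distance at most $\delta/2$ from $g|_Z$. Choose a compactly supported $C^1$ function $\lambda\colon Z\to[0,1]$ that equals $1$ on the unit ball and satisfies $\|z\|\,\|\lambda'(z)\|\le\delta/(2L)$. A slowly varying function of the logarithm of a Euclidean norm will do. Then $\lambda g_1$ is a compactly supported $C^1$ map whose derivative has norm at most $L+\delta/2$.

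By convolving once more and taking Riemann sums, we can approximate $\lambda g_1$ and its derivative uniformly by finite sums $\sum_i\phi_i(\cdot)v_i$, where the $\phi_i$ are smooth scalar functions and $v_i\in F$. Take a close enough approximation, subtract its value at $0$, and compose with $P_d$.
\end{proof}

We can now define $Y$. For $k\ge0$ let $L_k=1-2^{-k-1}$, and for $k\ge1$ fix $L_k'\in(L_{k-1},L_k)$. Choose numbers $1\ge r_1>r_2>\cdots$ tending to $0$ such that $r_k$ satisfies Proposition \ref{ext} for
$$\eta=\delta=2^{-k},\qquad L=L_{k-1},\qquad L'=L_k'.$$

The \emph{nodes} are the finite sequences $\nu$ of positive integers, ordered by extension $\preceq$. We write $|\nu|$ for the length of $\nu$, $\nu^-$ for its immediate predecessor, and $\nu d$ for its immediate successors. We define inductively finite-dimensional spaces $E_\nu$ and $L_{|\nu|}$-Lipschitz maps $f_\nu\colon X\to E_\nu$ with $f_\nu(0)=0$.

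Let $E_\emptyset=\{0\}$ and $f_\emptyset=0$. Suppose that $|\nu|=k-1$ and that $E_\nu$ and $f_\nu$ are defined. Proposition \ref{ext} provides a $2^{-k}$-extension $F_\nu$ of $E_\nu$ and an $L_k'$-Lipschitz map $g_\nu\colon X\to F_\nu$. For each $d\in\bn$, Lemma \ref{rank} provides an $L_k$-Lipschitz map $f_{\nu d}\colon X\to F_\nu$ with finite-dimensional span, vanishing at $0$, such that
\begin{equation}\label{approx}
\|f_{\nu d}(x)-g_\nu(P_dx)\|\le1/d\qquad(\|x\|\le1).
\end{equation}
Let $E_{\nu d}$ be the span of $E_\nu$ and $f_{\nu d}(X)$. It is a finite-dimensional $2^{-k}$-extension of $E_\nu$.

We amalgamate these spaces freely along the tree. For $\nu\neq\emptyset$ choose a linear complement $G_\nu$ of $E_{\nu^-}$ in $E_\nu$, and put $G_\emptyset=\{0\}$. Let $Y_{00}$ be the external algebraic direct sum of all the $G_\nu$, and identify $E_\nu$ with $\bigoplus_{\nu'\preceq\nu}G_{\nu'}$. For $y\in Y_{00}$ put
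\begin{equation}\label{norm}
\|y\|=\inf\Big\{\sum_\nu\|u_\nu\|_{E_\nu}\colon y=\sum_\nu u_\nu\text{ is a finite sum with }u_\nu\in E_\nu\Big\}.
\end{equation}
By a \emph{subtree} we mean a finite non-empty set $T$ of nodes that contains the predecessors of each of its elements. We write $Y_T=\bigoplus_{\nu\in T}G_\nu=\sum_{\nu\in T}E_\nu$.

\begin{lem}\label{amalgam}
Formula \eqref{norm} defines a norm that extends the norm of each $E_\nu$. If $T_1,T_2$ are subtrees and $y_i\in Y_{T_i}$, then
\begin{equation}\label{inf}
\|y_1+y_2\|=\min_{e\in Y_{T_1\cap T_2}}\big(\|y_1+e\|+\|y_2-e\|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $y=\sum u_\nu\in Y_T$, and let $\nu\notin T$ have maximal length among the nodes outside $T$ with $u_\nu\ne0$. The $G_\nu$-component of $u_\nu$ vanishes, so $u_\nu\in E_{\nu^-}$. We may then add $u_\nu$ to $u_{\nu^-}$ without increasing the sum in \eqref{norm}. Repeating this, we see that only the nodes of $T$ are needed in \eqref{norm}. On $Y_T$ we therefore have a quotient norm of a finite-dimensional space, and the infimum is attained. When $T$ is the chain ending at $\nu$, the triangle inequality shows that this is the original norm of $E_\nu$.

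In \eqref{inf}, the left side is clearly at most the right side. Conversely, take an optimal representation of $y_1+y_2$ on $T_1\cup T_2$. Let $w_1$ be the sum of its terms indexed by $T_1$, and $w_2$ the sum of the others. Then $e=w_1-y_1=y_2-w_2$ lies in $Y_{T_1}\cap Y_{T_2}=Y_{T_1\cap T_2}$, and $\|w_1\|+\|w_2\|\le\|y_1+y_2\|$.
\end{proof}

Let $Y$ be the completion of $Y_{00}$. It is separable. Let $Y^d$ be the closed span of the spaces $E_\nu$ for which $\nu$ begins with $d$. Since $E_\emptyset=\{0\}$, formula \eqref{inf} shows that $Y$ is the $\ell_1$-sum of the spaces $Y^d$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Fix $\eps\in(0,1/2)$.

\medskip
\textbf{Part I: Compact spaces.}
\medskip

Let $K$ be a compact metric space with a base point $o$. We show that for arbitrarily large $d$ there is $f\colon K\to Y^d$ with $f(o)=0$ and
\begin{equation}\label{cpt}
(1-\eps)d(x,y)\le\|f(x)-f(y)\|\le d(x,y)\qquad(x,y\in K).
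\end{equation}
Choose $j$ with $5\cdot2^{-j}\le\eps$. After rescaling, we may assume that $K\subset X$, that $o=0$, and that $K$ has diameter at most $r_j\le1$.

Since $P_dx\to x$ uniformly on $K$, \eqref{approx} shows that for every node $\nu$ the maps $f_{\nu d}$ converge to $g_\nu$ uniformly on $K$. We can therefore choose successively $d_1,d_2,\dots$, with $d_1$ as large as we like, so that the maps $f_k=f_{(d_1,\dots,d_k)}$ and $g_k=g_{(d_1,\dots,d_{k-1})}$ satisfy
\begin{equation}\label{branch}
\sup_{x\in K}\|f_k(x)-g_k(x)\|\le2^{-k}r_{k+1}\qquad(k\ge1).
\end{equation}
Here the norm is that of $F_{(d_1,\dots,d_{k-1})}$. By \eqref{branch} and Proposition \ref{ext}(a), $\|f_k-f_{k-1}\|\le2^{1-k}$ on $K$. So $(f_k)$ converges on $K$ to a $1$-Lipschitz map $f\colon K\to Y^{d_1}$ with $f(0)=0$.

Let $x\ne y$ in $K$, and let $k\ge j$ be such that $r_{k+1}<\|x-y\|\le r_k$. By \eqref{branch} and Proposition \ref{ext}(c),
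$$\|f_k(x)-f_k(y)\|\ge L_{k-1}\|x-y\|-2^{1-k}r_{k+1}.$$
For $i>k$, \eqref{branch} and Proposition \ref{ext}(b) give
$$\|f_i(x)-f_i(y)\|\ge\|f_{i-1}(x)-f_{i-1}(y)\|-2^{1-i}r_{k+1}.$$
Summing, we obtain
$$\|f(x)-f(y)\|\ge(L_{k-1}-2^{2-k})\|x-y\|=(1-5\cdot2^{-k})\|x-y\|,$$
which proves \eqref{cpt}.

\medskip
\textbf{Part II: Proper spaces.}
\medskip

We use the gluing technique of \cite{Ba,BL08}. Let $M$ be proper, fix $o\in M$, and write $|x|=d(x,o)$. Let $T=e^{2/\eps}$. Let $(\lambda_n)_{n\ge0}$ be the partition of unity on $[0,\infty)$ such that $\lambda_0=1$ on $[0,1]$, $\lambda_n(T^n)=1$, and each $\lambda_n$ is affine in $\log t$ between consecutive points $T^m$. Then
$$\sum_n|\lambda_n(t)-\lambda_n(t')|\le\eps\log(t/t')\qquad(0<t'\le t).$$

By Part I, there are maps $h_n$, defined on the compact balls $\{|x|\le T^{n+1}\}$, that vanish at $o$, satisfy \eqref{cpt}, and take their values in pairwise different summands $Y^d$. Put $h(x)=\sum_n\lambda_n(|x|)h_n(x)$. If $|y|\le|x|$, then
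$$h(x)-h(y)=\sum_n\lambda_n(|x|)\big(h_n(x)-h_n(y)\big)+\sum_n\big(\lambda_n(|x|)-\lambda_n(|y|)\big)h_n(y),$$
and every term with a non-zero coefficient is defined. Since $Y$ is the $\ell_1$-sum of the $Y^d$, the first sum has norm between $(1-\eps)d(x,y)$ and $d(x,y)$. The second sum vanishes if $y=o$, and otherwise has norm at most $\eps|y|\log(|x|/|y|)\le\eps d(x,y)$. Thus $h$ has distortion at most $(1+\eps)/(1-2\eps)$, and $\eps$ is arbitrary.
\end{proof}

\section{Stability and asymptotic geometry of $Y$}\label{sec:stab}

The remaining parts of Theorem \ref{main} use only Lemma \ref{amalgam} and the fact that each $E_\nu$ is a finite-dimensional $2^{-|\nu|}$-extension of $E_{\nu^-}$.

\begin{defn}
A \emph{spike at $\nu\neq\emptyset$} is a vector of $E_\nu$ that is $2^{-|\nu|}$-orthogonal to $E_{\nu^-}$. The only spike at $\emptyset$ is $0$.
\end{defn}

\begin{lem}\label{spikes}
\begin{enumerate}[(i)]
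\item Let $T$ be a subtree, $y\in Y_T$, and $D$ a finite set of nodes disjoint from $T$. If $s_\nu$ is a spike at $\nu$ for each $\nu\in D$, then
\begin{equation}\label{lower}
\Big\|y+\sum_{\nu\in D}s_\nu\Big\|\ge\|y\|+\sum_{\nu\in D}(1-2^{-|\nu|})\|s_\nu\|.
\end{equation}
\item Every $u\in Y_{00}$ is a finite sum $\sum_\nu s_\nu$, where $s_\nu$ is a spike at $\nu$ and $\sum_\nu\|s_\nu\|\le2\|u\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $D=\{\nu\}$. Enlarging $T$, we may assume that $\nu^-\in T$. By \eqref{inf} there is $e\in E_{\nu^-}$ such that
$$\|y+s_\nu\|=\|y+e\|+\|s_\nu-e\|\ge\|y+e\|+\|e\|+(1-2^{-|\nu|})\|s_\nu\|,$$
and \eqref{lower} follows. In general, let $\nu\in D$ have maximal length. It does not belong to the subtree generated by $T\cup(D\setminus\{\nu\})$, so we can apply the previous case and conclude by induction.

(ii) Let $u\in Y_T$ and let $\nu\ne\emptyset$ be a maximal node of $T$. Then $u=y+v$ with $y\in Y_{T\setminus\{\nu\}}$ and $v\in E_\nu$. Write $v=e+s_\nu$ with $e\in E_{\nu^-}$ and $s_\nu$ a spike at $\nu$, and apply induction to $y+e\in Y_{T\setminus\{\nu\}}$. The norm estimate follows from (i).
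\end{proof}

A \emph{type} on $Y$ is a function of the form $\tau(y)=\lim_{n,\cU}\|u_n-y\|$, where $(u_n)$ is bounded and $\cU$ is a non-principal ultrafilter. The next proposition says that every type is almost determined by its restriction to a finite-dimensional subspace, and that it has a center.

\begin{prop}\label{types}
Let $\tau$ be a type on $Y$.
\begin{enumerate}[(i)]
\item For every $\eps>0$ there is a subtree $T$ such that
$$\tau(y)\ge\min_{e\in Y_T}\big(\tau(e)+\|y-e\|\big)-5\eps\qquad(y\in Y).$$
\item There is $c\in Y$ such that $\tau(y)\ge\|y-c\|+\frac12\tau(c)$ for all $y\in Y$.
\end{enumerate}
\end{prop}

\begin{proof}
By density, we may assume that the defining sequence $(u_n)$ lies in $Y_{00}$, and we need only consider $y\in Y_{00}$. Use Lemma \ref{spikes} to write $u_n=\sum_\nu s_{n,\nu}$, with $\sum_\nu\|s_{n,\nu}\|\le C$ for some $C$ independent of $n$. All limits in $n$ are taken along $\cU$.

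\smallskip
(i) Put
$$\sigma_\nu=\lim_n\|s_{n,\nu}\|,\qquad\gamma_\nu=\lim_n\sum_{\nu'\succeq\nu}\|s_{n,\nu'}\|.$$
Then $\sum_\nu\sigma_\nu\le C$, and $\sum_{|\nu|=j}\gamma_\nu\le C$ for each $j$. Choose $h$ with $2^{-h}C\le\eps$, and then a subtree $T$ so large that
\begin{equation}\label{tails}
\sum_{\nu\notin T}\sigma_\nu\le\eps,\qquad\sum_{\nu\notin T,\ |\nu|\le h}\gamma_\nu\le\eps.
\end{equation}

Let $y\in Y_{T'}$, where $T'$ is a subtree containing $T$. We split the nodes outside $T$ into three classes.
\begin{itemize}
\item $D_1$ consists of the nodes of $T'\setminus T$, together with all extensions of those nodes of $T'\setminus T$ whose length is at most $h$.
\item $D_2$ consists of the remaining nodes of length greater than $h$.
\item $D_3$ consists of the remaining nodes of length at most $h$.
\end{itemize}
Write $u_n=z_n+w_n+v_n$, where $z_n$, $w_n$ and $v_n$ are the sums of the $s_{n,\nu}$ over $D_1$, over $D_2$, and over $T\cup D_3$ respectively. Since $T'$ is finite, \eqref{tails} gives $\lim_n\|z_n\|\le2\eps$.

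Let $T_n$ be the subtree generated by $T$ and the nodes $\nu\in D_3$ with $s_{n,\nu}\ne0$. Then $v_n\in Y_{T_n}$. No node of $D_3$ extends a node of $T'\setminus T$, so $T_n\cap T'=T$. By \eqref{inf}, there is $e_n\in Y_T$ with
$$\|v_n-y\|=\|v_n-e_n\|+\|e_n-y\|.$$
In particular $(e_n)$ is bounded. The set $D_2$ is disjoint from $T_n\cup T'$, so \eqref{lower} and the choice of $h$ give
$$\|v_n+w_n-y\|\ge\|v_n-y\|+\|w_n\|-\eps\ge\|v_n+w_n-e_n\|+\|e_n-y\|-\eps.$$
Consequently
$$\|u_n-y\|\ge\|u_n-e_n\|+\|e_n-y\|-\eps-2\|z_n\|.$$
Since $Y_T$ is finite-dimensional, $e=\lim_ne_n$ exists in $Y_T$, and $\tau(y)\ge\tau(e)+\|e-y\|-5\eps$.

\smallskip
(ii) The limits $s_\nu=\lim_ns_{n,\nu}$ exist in $E_\nu$ and satisfy $\sum_\nu\|s_\nu\|\le C$. Let $c=\sum_\nu s_\nu$. For a subtree $T$, put $c_T=\sum_{\nu\in T}s_\nu$ and $u_{n,T}=\sum_{\nu\in T}s_{n,\nu}$. If $y\in Y_T$, then \eqref{lower} gives
$$\|u_n-y\|\ge\|u_{n,T}-y\|+\tfrac12\|u_n-u_{n,T}\|.$$
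Passing to the limit, $\tau(y)\ge\|c_T-y\|+\frac12\tau(c_T)$. It remains to let $T$ increase to the set of all nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\tau$ be the type defined by $(u_n)$ and $\cU$, and $\tau'$ the type defined by $(v_m)$ and $\cV$. We claim that
\begin{equation}\label{formula}
\lim_{m,\cV}\lim_{n,\cU}\|u_n-v_m\|=\inf_{e\in Y}\big(\tau(e)+\tau'(e)\big).
\end{equation}
The triangle inequality shows that the left side is at most the right side. Conversely, let $\eps>0$, and let $T$ be given by Proposition \ref{types}(i) for $\tau$. There are $e_m\in Y_T$ with $\tau(v_m)\ge\tau(e_m)+\|v_m-e_m\|-5\eps$. The sequence $(e_m)$ is bounded, so it converges along $\cV$ to some $e$. Thus $\lim_{m,\cV}\tau(v_m)\ge\tau(e)+\tau'(e)-5\eps$, which proves \eqref{formula}. The right side of \eqref{formula} is symmetric in the two sequences, so $Y$ is stable.
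\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Suppose that $(u_n)$ is normalized and weakly null. Let $\tau$ be a type that it defines, and let $c$ be given by Proposition \ref{types}(ii). No subsequence converges in norm, so $\tau(c)>0$. For $y\in Y$ and $\lambda\in\br$ we have
$$\lim_{n,\cU}\|y+\lambda(u_n-c)\|\ge\|y\|+\tfrac12|\lambda|\tau(c),$$
and the limit is uniform when $(y,\lambda)$ ranges over a compact set. We can therefore extract inductively a subsequence of $(u_n-c)$ that is equivalent to the unit vector basis of $\ell_1$. This is impossible for a weakly convergent sequence.
\end{proof}

The last assertion follows from the approximate midpoint method, see \cite{BeLi,KR}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Let $Z$ be infinite-dimensional and let $h\colon Z\to Y$ be a coarse Lipschitz embedding. After rescaling, we may assume that
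$$\|x-x'\|\le\|h(x)-h(x')\|\le D\|x-x'\|\qquad\text{whenever }\|x-x'\|\ge1.$$
For $t\ge1$, let $\lambda_t$ be the supremum of $\|h(x)-h(x')\|/\|x-x'\|$ over the pairs with $\|x-x'\|\ge t$. Let $\lambda=\lim_{t\to\infty}\lambda_t\in[1,D]$.

Fix $\delta\in(0,1/2)$ and $\beta$ with $\overline\rho_Z(\delta)<\beta<1$. Choose $t\ge1/\delta$ with $\lambda_t\le(1+\beta)\lambda$. Then choose $x,v\in Z$ with $\|v\|\ge2t$ such that the points $y_\pm=h(x\pm v)$ satisfy
$$\|y_+-y_-\|\ge2(1-\beta)\lambda\|v\|.$$
By the definition of $\overline\rho_Z$, there is a $\frac12\delta\|v\|$-separated sequence $(z_n)$ with $\|z_n\|\le\delta\|v\|$ and $\|v\pm z_n\|\le(1+\beta)\|v\|$. Let $\tau$ be a type defined by $u_n=h(x+z_n)$, and let $c$ be its center.

Since $\|v\pm z_n\|\ge t$, we have $\tau(y_\pm)\le(1+\beta)^2\lambda\|v\|$. Proposition \ref{types}(ii), applied to $y_+$ and $y_-$, yields
$$\tau(c)\le\tau(y_+)+\tau(y_-)-\|y_+-y_-\|\le8D\beta\|v\|.$$
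On the other hand, $(u_n)$ is $\frac12\delta\|v\|$-separated, so $\tau(c)\ge\frac14\delta\|v\|$. It follows that $\overline\rho_Z(\delta)\ge\delta/(32D)$ for all $\delta\in(0,1/2)$. Hence $Z$ is not asymptotically uniformly smooth.
\end{proof}

\section{Optimality}\label{sec:opt}

The results recalled in the introduction show that several natural strengthenings of Theorem \ref{main} are false. A Banach space is \emph{superstable} if every space finitely representable in it is stable.

\begin{prop}
Let $Z$ be a Banach space.
\begin{enumerate}[(i)]
\item If every compact metric space isometrically embeds into $Z$, then $Z$ is not stable.
\item If $Z$ is universal for compact metric spaces, then $Z$ fails the Radon--Nikod\'ym property and is not superstable.
\end{enumerate}
\end{prop}

\begin{proof}
The space $c_0$ is not stable, as one sees by comparing the sequences $e_1+\dots+e_n$ and $-e_m$. In case (i), $Z$ contains $c_0$ isometrically by the theorem of Dutrieux and Lancien \cite{DL}.

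In case (ii), apply \cite[Section 4]{BL15} to the compact set $K_{c_0}$. If $Z$ had the Radon--Nikod\'ym property, it would contain a linear copy of $c_0$, which lacks that property. Moreover $Z^{**}$ contains a linear copy of $c_0$. By James' distortion theorem and local reflexivity, $c_0$ is finitely representable in $Z$.
\end{proof}

So the distortion $1+\eps$ in Theorem \ref{main} cannot be replaced by $1$, and the target cannot be reflexive, a separable dual, or superstable. Nevertheless, the obstruction to isometric embeddings is invisible at small scales. Part I of the proof of Theorem \ref{main}(i) produces, for every compact $K$, a $1$-Lipschitz embedding $f$ such that $\|f(x)-f(y)\|/d(x,y)$ tends to $1$ uniformly as $d(x,y)\to0$.

\section{Concluding Remarks}

Differentiation arguments provide proper metric spaces, such as the Heisenberg group, that embed neither into $L_1$ nor into a space with the Radon--Nikod\'ym property \cite{CK1,CK2}. Theorem \ref{main} shows that no result of this kind holds for all stable targets, or for all weakly sequentially complete targets. More generally, no class of Banach spaces that contains $Y$ but not every Banach space can be described by forbidding bi-Lipschitz copies of proper metric spaces.

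Every proper metric space is stable. General stable metric spaces embed nearly isometrically into reflexive spaces \cite{Ka07,BL15}, but not always bi-Lipschitzly. Proposition \ref{ext} involves no compactness, which enters only when we pass to finite-dimensional approximations. This suggests the following question.

\begin{problem}
Does every separable stable metric space admit a bi-Lipschitz embedding into a stable Banach space?
\end{problem}

Our method produces many copies of $\ell_1$, so it does not decide whether embeddability of $\ell_1$ is determined by compact subsets.

\begin{problem}
Suppose that every compact subset of $\ell_1$ bi-Lipschitzly embeds into a Banach space $Z$. Does $\ell_1$ bi-Lipschitzly embed into $Z$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ah} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.

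\bibitem{Ba} F. Baudier, \emph{Metrical characterization of super-reflexivity and linear type of Banach spaces}, Arch. Math. 89 (2007), 419--429.

\bibitem{BL08} F. Baudier and G. Lancien, \emph{Embeddings of locally finite metric spaces into Banach spaces}, Proc. Amer. Math. Soc. 136 (2008), 1029--1033.

\bibitem{BL15} F. Baudier and G. Lancien, \emph{Tight embeddability of proper and stable metric spaces}, arXiv:1503.06089.

\bibitem{BLbook} F. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{BeLi} Y. Benyamini and J. Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol. 1}, Amer. Math. Soc. Colloq. Publ. 48, 2000.

\bibitem{BP} J. Bourgain and G. Pisier, \emph{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. 14 (1983), 109--123.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

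\bibitem{CK1} J. Cheeger and B. Kleiner, \emph{Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon--Nikod\'ym property}, Geom. Funct. Anal. 19 (2009), 1017--1028.

\bibitem{CK2} J. Cheeger and B. Kleiner, \emph{Differentiating maps into $L^1$, and the geometry of BV functions}, Ann. of Math. 171 (2010), 1347--1385.

\bibitem{DL} Y. Dutrieux and G. Lancien, \emph{Isometric embeddings of compact spaces into Banach spaces}, J. Funct. Anal. 255 (2008), 494--501.

\bibitem{GO} G. Godefroy and N. Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. 142 (2014), 1681--1687.

\bibitem{Ka04} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.

\bibitem{Ka07} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

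\bibitem{KL} N. J. Kalton and G. Lancien, \emph{Best constants for Lipschitz embeddings of metric spaces into $c_0$}, Fund. Math. 199 (2008), 249--272.

\bibitem{KR} N. J. Kalton and N. L. Randrianarivony, \emph{The coarse Lipschitz geometry of $\ell_p\oplus\ell_q$}, Math. Ann. 341 (2008), 223--237.

\bibitem{KM} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.

\bibitem{Li} \AA. Lima, \emph{Intersection properties of balls and subspaces in Banach spaces}, Trans. Amer. Math. Soc. 227 (1977), 1--62.

\bibitem{Os} M. I. Ostrovskii, \emph{Embeddability of locally finite metric spaces into Banach spaces is finitely determined}, Proc. Amer. Math. Soc. 140 (2012), 2721--2730.

\bibitem{Ra} Y. Raynaud, \emph{Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}, Israel J. Math. 44 (1983), 33--52.

\bibitem{Ro} J. W. Roberts, \emph{A compact convex set with no extreme points}, Studia Math. 60 (1977), 255--266.

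\bibitem{Sa} B. Sari, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.

\end{thebibliography}

\end{document}
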